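\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{crl}{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cls}{\mathcal{S}_d(\alpha,L,\gamma,\mu,R)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dgm}{dgm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\begin{document}
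\title{Adaptive Minimax Estimation of Persistence Diagrams\\ for Piecewise Hölder Signals of Any Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation, in bottleneck distance, of the sublevel sets persistence diagrams of a piecewise $\alpha$-Hölder signal observed with noise at $n$ grid points of $[0,1]^d$. For $\alpha\le1$ and jumps along a hypersurface of positive reach, Henneuse showed that the minimax rate is $(\log n/n)^{\alpha/(2\alpha+d)}$, as it is without jumps. We prove that this rate persists, in every homological degree, when the jump set has corners and multiple points and the jumps have arbitrary size. For $d\ge2$ we also determine the minimax rate for every $\alpha>1$, where jumps turn out to have a polynomial cost. Under the reach assumption this rate is $(\log n/n)^{\beta/(3\beta+d-1)}\vee n^{-1/d}$, with $\beta=\alpha\wedge2$. One estimator attains all these rates without knowing the Hölder exponent, the Hölder constant or the reach.
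\end{abstract}

\section*{Introduction}
A signal with jumps at unknown locations cannot be recovered in sup-norm from finitely many observations. Its persistence diagrams, which record the levels at which the components, loops and cavities of its sublevel sets appear and disappear, can often be recovered nonetheless. This paper determines how accurately.

For continuous signals, rates follow from the sup-norm stability of diagrams. In this way \citet{BCKL} obtained the rate $(\log n/n)^{\alpha/(2\alpha+d)}$ over Hölder classes. \citet{CGOS} approximate the diagrams of a Lipschitz function from its values on a point cloud, using the image of the map between two nested complexes, and \citet{ALLO} extend this approach to vector-valued functions. \citet{BMT} use image persistence under very weak assumptions, but at a fixed precision.

The closest works are three papers of Henneuse on discontinuous signals. \citet{H1} treats bounded piecewise Hölder signals with $\alpha\le1$, whose jumps lie on a $C^{1,1}$ hypersurface of positive reach away from the boundary of the cube. There, a histogram whose bin width depends on $\alpha$ attains the rate of the continuous case. That paper raises the question of replacing the reach by the $\mu$-reach of \citet{CCL}, so as to allow corners and multiple points. Two partial answers followed. \citet{H2} handles all homological degrees for piecewise \emph{constant} signals, with a parametric rate in the white noise model. \citet{H3} handles piecewise Hölder densities in degree \emph{zero}. As far as we know, three questions remained open: higher degrees for piecewise Hölder signals with singular jump sets, smoothness $\alpha>1$, and adaptation to unknown smoothness. We address all three.

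\subsection*{Framework}
Let $\Omega=[0,1]^d$. We write $|\cdot|$ for the Euclidean norm, $B(x,u)$ for closed balls of $\R^d$, $A^u=\{x\in\R^d:\dist(x,A)\le u\}$, and $\partial A$ for the boundary in $\R^d$. For a unit vector $\nu$ and $0<t\le s$, we define the \emph{plate}
$$P(\nu;t,s)=\{v\in\R^d:\ |v|\le s,\ |\langle v,\nu\rangle|\le t\}.$$

\noindent\textbf{Regularity assumptions.} Let $\alpha,L>0$ and $k=\lceil\alpha\rceil-1$. A function $g\in C^k(\R^d)$ is $(L,\alpha)$-Hölder if $\|D^jg\|_\infty\le L$ for $1\le j\le k$ and $\|D^kg(x)-D^kg(y)\|\le L|x-y|^{\alpha-k}$ for all $x,y$. No bound on $g$ itself is required. Let $\gamma\in[1,2]$ and $\mu,R\in(0,1]$, and put $t_0(s)=s(s/R)^{\gamma-1}$.

The class $\cls$ consists of the functions $f:\Omega\to\R$ for which there are finitely many disjoint, nonempty, relatively open sets $M_1,\dots,M_l\subset\Omega$, whose closures cover $\Omega$, with the following properties.
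\begin{itemize}
\item[\textbf{A1.}] On $M_i$, $f$ agrees with an $(L,\alpha)$-Hölder function $f_i$.
\item[\textbf{A2.}] For all $x\in\Omega$, $f(x)=\min\{f_i(x):x\in\ol{M_i}\}$.
\item[\textbf{A3.}] For every nonempty $I\subset\{1,\dots,l\}$, with $U_I=\bigcup_{i\in I}\ol{M_i}$, there is a continuous map $\pi_I:U_I^R\cap\Omega\to U_I$ such that $|\pi_I(x)-x|\le\dist(x,U_I)/\mu$.
\item[\textbf{A4.}] For all $i$, $x\in\ol{M_i}$ and $0<s\le R$, either (i) $B(x,2s)\cap\Omega\subset M_i$, or (ii) there is a unit vector $\nu$ such that
$$x+t\nu+\mu P(\nu;t,s)\subset M_i\quad\text{for all }t\in[t_0(s),s].$$
\end{itemize}
For $\alpha\le1$, Hölder functions on $M_i$ extend to $\R^d$ with the same constant, so \textbf{A1} and \textbf{A2} are the assumptions of the same name in \citet{H1}. Assumption \textbf{A3} prevents pieces from almost touching. Assumption \textbf{A4} makes the pieces thick, and $\gamma$ measures the regularity of their boundaries. For $\gamma=1$, (ii) only asks for a ball of radius $\mu s$ centered at distance $s$ from $x$. The class grows when $\gamma$, $\mu$ or $R$ decreases.

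These assumptions cover the geometric setting of \citet{H1}, which is case (a) below, and that of \citet{H2}, which is case (b). The proof is in Appendix~\ref{app:claims}.

\begin{prp}\label{prp:incl}
Let $R_0,\mu_0\in(0,1]$.
\begin{itemize}
\item[(a)] Suppose that $\Sigma=(0,1)^d\cap\bigcup_i\partial M_i$ is a $C^{1,1}$ hypersurface of reach at least $R_0$, all of whose points are at distance at least $R_0$ from $\partial\Omega$. Assign each point of $\partial\Omega$ to the piece it touches. Then \textbf{A3} and \textbf{A4} hold with $(\gamma,\mu,R)=(2,1/2,R_0/5)$.
\item[(b)] Suppose that $\bigcup_{i\in I}\partial M_i$ has $\mu_0$-reach at least $R_0$ for every nonempty $I$. Then \textbf{A3} and \textbf{A4} hold with $(\gamma,\mu,R)=(1,\mu_0/4,R_0/4)$.
\end{itemize}
\end{prp}

\noindent\textbf{Statistical model.} Let $n=N^d$ and $G=\{1/N,2/N,\dots,1\}^d$. The data are
$$X(x)=f(x)+\sigma\xi(x),\qquad x\in G,$$
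where $\sigma>0$ and the $\xi(x)$ are independent $\mathcal N(0,1)$ variables. We put $\ell_n=\log n/n$ and $\delta=\sqrt d/N$, so that every point of $\Omega$ is within $\delta$ of $G$. We write $\av_Q$ for the average over $Q\cap G$. The target $\dgm(f)$ is the collection, over all degrees, of the diagrams of the filtration $\F_\lambda=\{x\in\Omega:f(x)\le\lambda\}$.

\medskip
\noindent\textbf{Estimator.} We estimate $f$ only at the grid points around which an affine function fits the data, and compute a diagram from these points. The following constants depend on $d$, $\sigma$ and $\mu$ only:
$$K=\Big(\frac{12}\mu\Big)^d,\qquad \theta=\frac{\mu^2}{20\sqrt d},\qquad \tau=1+4\sigma\Big(\frac{\sqrt d}\theta\Big)^{d/2},$$
$$C_0=20K^3/\mu^2,\qquad C_1=4\tau/\theta,\qquad C_2=30dC_0^2C_1 .$$

\emph{Step 1: the diagram of a point cloud.} Given a finite $S\subset\Omega$, $g:S\to\R$ and $\rho>0$, let
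$$\cA_\lambda=\bigcup_{c\in S,\ g(c)\le\lambda}B(c,\rho),\qquad \cB_\lambda=\cA_\lambda^{K\rho}.$$
We denote by $D(S,g,\rho)$ the collection of diagrams of the modules $\big(\operatorname{Im}[H_k(\cA_\lambda)\to H_k(\cB_\lambda)]\big)_{\lambda\in\R}$, $k\ge0$.

\emph{Step 2: scales.} For $\beta\in(0,2]$ let
$$\kappa(\beta)=\Big(2+\frac1{\beta\wedge1}+\frac{d-1}\beta\Big)^{-1}=
\begin{cases}\beta/(2\beta+d)&\text{if }\beta\le1,\\ \beta/(3\beta+d-1)&\text{if }\beta\ge1.\end{cases}$$
For $\beta$ in $\cJ=\{j/\log n:\ j=1,\dots,\lfloor2\log n\rfloor\}$, define an accuracy, a thickness and a width by
$$\eps_\beta=\ell_n^{\kappa(\beta)}\vee(2\delta/\theta)^{\beta\wedge1},\qquad r_\beta=\eps_\beta^{1/(\beta\wedge1)},\qquad w_\beta=\eps_\beta^{1/\beta},$$
and let $\rho_\beta=10r_\beta/\mu^2$. We drop the index $\beta$ when it is fixed. Since $\beta/\kappa(\beta)\le d+5$, for large $n$ and all $\beta\in\cJ$ we have
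\begin{equation}\label{eq:cal}
2\delta/\theta\le r\le w\le n^{-1/(2d+6)},\qquad r\le\eps,\qquad \eps^2rw^{d-1}\ge\ell_n .
\end{equation}

\emph{Step 3: local tests.} Fix a $\delta$-net $\mathcal V$ of the unit sphere with at most $(3/\delta)^d\le3^dn$ elements. The \emph{shapes} of level $\beta$ are the ball $B(0,w)$ and the plates $P(e;r,w)$, $e\in\mathcal V$. A \emph{window} at $c\in G$ is a pair $(c,P)$ such that $P$ is the ball, or $P$ is one of these plates and $c+P\subset\Omega$. Its \emph{probes} are the sets $z+\theta P$, $z\in G$, that are contained in $(c+P)\cap\Omega$. The window is \emph{accepted} if some affine function $T$ satisfies
\begin{equation}\label{eq:test}
|\av_Q(X-T)|\le\tau\eps\quad\text{for each of its probes }Q .
\end{equation}
Let $S_\beta$ be the set of $c\in G$ that have an accepted window. For $c\in S_\beta$, take the first such window in a fixed order, and let $\wh T_c$ be the solution of \eqref{eq:test} whose coefficients have least Euclidean norm. We define a diagram and an error bar by
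$$D_\beta=D\big(S_\beta,\ c\mapsto\wh T_c(c),\ \rho_\beta\big),\qquad E_\beta=C_2\Big(\eps_\beta+r_\beta\max_{c\in S_\beta}|\nabla\wh T_c|\Big),$$
with $E_\beta=\infty$ if $S_\beta$ is empty. We add a crude level $0$, with $D_0=D(G,X,2\delta/\mu)$ and $E_0=\log n$.

\emph{Step 4: selection.} We use a variant of the rule of \citet{Lep}. Call $\beta\in\cJ\cup\{0\}$ \emph{coherent} if $d_b(D_\beta,D_{\beta'})\le E_\beta+E_{\beta'}$ for all $\beta'\le\beta$ in $\cJ\cup\{0\}$, where $d_b$ is the bottleneck distance. Level $0$ is always coherent. Let $\wh\beta$ be the smallest minimizer of $E_\beta$ among coherent levels. The estimator is $\wh D=D_{\wh\beta}$. It does not depend on $\alpha$, $L$, $\gamma$ or $R$.

\subsection*{Contribution}
Define
$$\psi_n=\ell_n^{\kappa(\alpha\wedge\gamma)}\vee n^{-(\alpha\wedge1)/d}.$$
Throughout, statements are for $n\ge n_0$. The threshold $n_0$ and the constants in $\lesssim$ and $\gtrsim$ depend only on $d$, $\sigma$ and the parameters of the class. Our main results are the following.

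\begin{customthm}{2}
For all $d\ge1$, $\alpha,L>0$, $\gamma\in[1,2]$ and $\mu,R\in(0,1]$,
$$\sup_{f\in\cls}\mathbb E\,d_b\big(\wh D,\dgm(f)\big)\lesssim\psi_n .$$
\end{customthm}

\begin{customthm}{3}
Let $\mu\le1/4$ and $R\le1/160$, and suppose that $d\ge2$ or $\alpha\le1$. Then
$$\inf_{\widetilde D}\ \sup_{f\in\cls}\mathbb E\,d_b\big(\widetilde D,\dgm(f)\big)\gtrsim\psi_n .$$
\end{customthm}

For $\alpha\le1$ we have $\psi_n=\ell_n^{\alpha/(2\alpha+d)}$ whatever $\gamma$ is. By Proposition~\ref{prp:incl}(a), Theorem~\ref{thm:exp} gives the risk bound of \citet{H1} with no bound on $f$ and no knowledge of $\alpha$. By Proposition~\ref{prp:incl}(b), it extends that bound to the $\mu$-reach setting in all degrees. For $\alpha>1$ the rate is new even under the reach assumption.

\begin{crl}\label{crl}
Let $d\ge2$ and $R_0\le1/10$. Over the signals satisfying \textbf{A1}, \textbf{A2} and the hypothesis of Proposition~\ref{prp:incl}(a), the minimax risk is of order
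$$\ell_n^{\frac\alpha{2\alpha+d}}\ \text{ if }\alpha\le1,\qquad
\ell_n^{\frac\alpha{3\alpha+d-1}}\vee n^{-\frac1d}\ \text{ if }1\le\alpha\le2,\qquad
\ell_n^{\frac2{d+5}}\vee n^{-\frac1d}\ \text{ if }\alpha\ge2 .$$
It is attained by $\wh D$ with $\mu=1/2$, which depends only on $d$ and $\sigma$.
\end{crl}

For every $\alpha>1$ these rates are polynomially slower than $\ell_n^{\alpha/(2\alpha+d)}$. So the conclusion of \citet{H1} that jumps do not affect the rate holds exactly up to $\alpha=1$. The reason is that, on a sloping background, moving a jump of height $\eps$ by a distance $\eps$ moves a point of the diagram by about $\eps$. This can be done while changing the signal only on a plate of thickness $\eps$ and width $\eps^{1/(\alpha\wedge\gamma)}$.

Section~\ref{sec:back} recalls the facts on persistence that we use. Sections~\ref{sec:up} and~\ref{sec:low} establish the upper and lower bounds, and Section~\ref{sec:disc} discusses their limits. Appendices~\ref{app:tame}, \ref{app:lem} and~\ref{app:claims} contain the proofs of tameness, of the technical lemmas and of the geometric claims.

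\section{Topological background}\label{sec:back}
\subsection{Persistence modules and diagrams}
Homology is singular homology over a fixed field, and homotopic maps induce the same map in homology. A persistence module $\mathbb V$ is a family of vector spaces $(V_\lambda)_{\lambda\in\R}$ with compatible linear maps $V_\lambda\to V_{\lambda'}$ for $\lambda\le\lambda'$, called its structure maps. It is $q$-tame if these maps have finite rank whenever $\lambda<\lambda'$, and it then has a persistence diagram \citep{CSGO}. Appendix~\ref{app:tame} shows that all the modules in this paper are $q$-tame.

\subsection{Bottleneck distance and interleavings}
The bottleneck distance $d_b$ between two diagrams, each completed by the diagonal, is the infimum over bijections of the largest sup-norm displacement of a point. For collections of diagrams we take the supremum over degrees.

Two modules $\mathbb V$ and $\mathbb W$ are $\Delta$-interleaved if there are linear maps $V_\lambda\to W_{\lambda+\Delta}$ and $W_\lambda\to V_{\lambda+\Delta}$ that commute with the structure maps, and whose compositions are the structure maps $V_\lambda\to V_{\lambda+2\Delta}$ and $W_\lambda\to W_{\lambda+2\Delta}$. We use both directions of the following result.

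\medskip
\noindent\textbf{Isometry theorem} \citep{CSGO}\textbf{.} \emph{The bottleneck distance between the diagrams of two $q$-tame modules is the infimum of the $\Delta\ge0$ for which the modules are $\Delta$-interleaved.}

\section{Upper bounds}\label{sec:up}
Fix $f\in\cls$, let $b=\alpha\wedge2$, and define
$$\omega(u)=\max_i\ \sup\{|f_i(x)-f_i(y)|:\ x,y\in\ol{M_i},\ |x-y|\le u\}\ \le\ Lu^{\alpha\wedge1}.$$
Let $T_{i,c}$ be the Taylor polynomial of $f_i$ at $c$, of degree $0$ if $\alpha\le1$ and of degree $1$ otherwise. Then
\begin{equation}\label{eq:taylor}
|f_i(x)-T_{i,c}(x)|\le L|x-c|^b,\qquad|\nabla T_{i,c}|\le L .
\end{equation}
We call a level $\beta\in\cJ$ \emph{valid} if $Lw_\beta^b\le\eps_\beta$ and $t_0(w_\beta)\le r_\beta$. By \eqref{eq:cal}, we may take $n_0$ so large that $3w_\beta/\mu\le R$ and $C_0r_\beta\le R$ for all $\beta\in\cJ$.

\medskip
\noindent\textbf{Proof outline.}
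\begin{itemize}
\item A neighborhood of $\F_\lambda$ can be mapped into a slightly higher sublevel set while $\F_\lambda$ stays fixed (Lemma~\ref{lmm:retr}).
\item It is therefore enough to know $f$ approximately on some finite set that is dense in each piece. We need not know which piece a point belongs to (Lemma~\ref{lmm:cloud}).
\item On an event of high probability (Lemma~\ref{lmm:noise}), each valid level provides such a set (Lemmas~\ref{lmm:sound} and~\ref{lmm:dense}).
\item The selected level is then as good as the last valid one, up to a constant. Level $0$ controls the error outside this event (Lemma~\ref{lmm:crude}).
\end{itemize}
These lemmas are proved in Appendix~\ref{app:lem}. The first two are deterministic and use only \textbf{A2}, \textbf{A3} and the continuity of the $f_i$.

\begin{lmm}\label{lmm:retr}
If $\F_\lambda\neq\emptyset$, there is a continuous map $p_\lambda:\F_\lambda^{R/K}\to\Omega$ such that, for all $x$,
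$$|p_\lambda(x)-x|\le K\dist(x,\F_\lambda),\qquad f(p_\lambda(x))\le\lambda+d\,\omega\big(K\dist(x,\F_\lambda)\big).$$
\end{lmm}

This lemma replaces the deformations along normal lines of \citet{H1}, which are not available at corners. We build $p_\lambda$ one skeleton at a time, as in the classical theory of retracts \citep{Hu}, from the fact that a small sphere in one sublevel set can be filled in a slightly higher one. A qualitative local connectivity condition of this kind is used by \citet{BMS} to prove $q$-tameness.

\begin{lmm}\label{lmm:cloud}
Let $S\subset\Omega$ be finite, $g:S\to\R$ and $0<2K^3\rho\le R$. If $\ol{M_i}\subset(S\cap M_i)^\rho$ for all $i$, then
$$d_b\big(D(S,g,\rho),\dgm(f)\big)\le\max_S|g-f|+(2d+1)\,\omega(2K^3\rho).$$
\end{lmm}

This is an analogue, for discontinuous functions, of the approximation theorem of \citet{CGOS}. The size of the jumps does not appear in it. We now turn to the statistical lemmas.

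\begin{lmm}\label{lmm:noise}
Every probe meets $G$. There is an event $\cE$ of probability at least $1-n^{-4}$ on which $\max_G|\xi|\le4\sqrt{\log n}$, and $|\av_Q(X-f)|\le(\tau-1)\eps_\beta$ for every $\beta\in\cJ$ and every probe $Q$ of level $\beta$.
\end{lmm}

\begin{lmm}\label{lmm:sound}
On $\cE$, for every valid $\beta$, every $i$ and every $c\in S_\beta\cap\ol{M_i}$,
$$|\wh T_c(c)-f_i(c)|\le C_1\eps,\qquad r\,|\nabla\wh T_c-\nabla T_{i,c}|\le C_1\eps .$$
\end{lmm}

\begin{lmm}\label{lmm:dense}
On $\cE$, for every valid $\beta$ and every $i$, we have $\ol{M_i}\subset(S_\beta\cap M_i)^{\rho_\beta}$.
\end{lmm}

An accepted window may well cross a jump. Lemma~\ref{lmm:sound} holds because, whatever its orientation, a fixed fraction of the window lies in the piece that contains its center. Accepting a fit by testing its residuals is an idea found in \citet{Spo} and \citet{DK}, and thin cells along a boundary are standard in edge estimation \citep{KT}.

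\begin{lmm}\label{lmm:crude}
We always have $d_b(D_0,\dgm(f))\le1+\sigma\max_G|\xi|$.
\end{lmm}

We first deduce a bound in probability.

\begin{thm}\label{thm:prob}
There is a constant $C$, depending only on $d$, $\sigma$ and the parameters of the class, such that
$$\sup_{f\in\cls}\mathbb P\Big(d_b\big(\wh D,\dgm(f)\big)>C\psi_n\Big)\le n^{-4}.$$
\end{thm}

\begin{proof}
We work on $\cE$.

\emph{Error bars at valid levels.} Let $\beta$ be valid and $\Lambda=\max_{c\in S_\beta}|\nabla\wh T_c|$. Let $x,y\in\ol{M_i}$ with $|x-y|\le C_0r$. By Lemma~\ref{lmm:dense}, some $c\in S_\beta\cap M_i$ is within $\rho\le C_0r$ of $x$. By \eqref{eq:taylor}, Lemma~\ref{lmm:sound} and $Lr^b\le Lw^b\le\eps$,
$$|f_i(x)-f_i(y)|\le C_0r|\nabla T_{i,c}|+2L(2C_0r)^b\le C_0r\Lambda+C_0C_1\eps+8C_0^2\eps .$$
The right-hand side therefore bounds $\omega(C_0r)=\omega(2K^3\rho)$. Lemma~\ref{lmm:sound} and \textbf{A2} also give $|\wh T_c(c)-f(c)|\le C_1\eps$ on $S_\beta$. Hence, by Lemma~\ref{lmm:cloud},
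\begin{equation}\label{eq:bar}
d_b(D_\beta,\dgm(f))\le E_\beta .
\end{equation}
By Lemma~\ref{lmm:crude}, \eqref{eq:bar} holds for $\beta=0$ as well, since $1+4\sigma\sqrt{\log n}\le\log n$ for large $n$. Moreover, for valid $\beta$, Lemma~\ref{lmm:sound} gives $r\Lambda\le Lr+C_1\eps$. As $r\le\eps$,
\begin{equation}\label{eq:small}
E_\beta\le C_2(1+L+C_1)\eps_\beta .
\end{equation}

\emph{Which levels are valid.} Let $C_3=(2d+6)\log(L\vee R^{-1})$, and let $\beta_*$ be the largest element of $\cJ$ not exceeding $(\alpha\wedge\gamma)-C_3/\log n$. It exists for large $n$. Let $\beta\in\cJ$ with $\beta\le\beta_*$. By \eqref{eq:cal},
$$w^{(\alpha\wedge\gamma)-\beta}\le e^{-C_3/(2d+6)}=L^{-1}\wedge R .$$
Since $\eps=w^\beta$ and $b\ge\alpha\wedge\gamma$, this gives $Lw^b\le\eps$. If $\beta\le1$, then $t_0(w)\le w=r$. If $\beta>1$, then $t_0(w)\le w^\gamma/R\le w^\beta=r$. So $\beta$ is valid.

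The functions $\kappa$ and $\beta\mapsto\beta\wedge1$ are $1$-Lipschitz, $\ell_n\ge1/n$, and $(\alpha\wedge\gamma)-\beta_*\le(C_3+1)/\log n$. Therefore
\begin{equation}\label{eq:oracle}
\eps_{\beta_*}\le(2\sqrt d/\theta)\,e^{C_3+1}\psi_n .
\end{equation}

\emph{Selection.} By \eqref{eq:bar} and the triangle inequality, $\beta_*$ is coherent, so $E_{\wh\beta}\le E_{\beta_*}$. If $\wh\beta\le\beta_*$, then \eqref{eq:bar} gives $d_b(\wh D,\dgm(f))\le E_{\beta_*}$. If $\wh\beta>\beta_*$, the coherence of $\wh\beta$ gives
$$d_b(\wh D,\dgm(f))\le d_b(D_{\wh\beta},D_{\beta_*})+E_{\beta_*}\le3E_{\beta_*}.$$
We conclude with \eqref{eq:small} and \eqref{eq:oracle}.
\end{proof}

The bound in expectation follows, although the signals are not uniformly bounded.

\begin{thm}\label{thm:exp}
For all $d\ge1$, $\alpha,L>0$, $\gamma\in[1,2]$ and $\mu,R\in(0,1]$,
$$\sup_{f\in\cls}\mathbb E\,d_b\big(\wh D,\dgm(f)\big)\lesssim\psi_n .$$
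\end{thm}

\begin{proof}
On $\cE$ the loss is at most $C\psi_n$. For every outcome $E_{\wh\beta}\le E_0=\log n$, so coherence gives $d_b(\wh D,D_0)\le2\log n$. By Lemma~\ref{lmm:crude}, the Cauchy--Schwarz inequality and $\mathbb E\max_G\xi^2\le n$, the complement of $\cE$ contributes at most $(1+2\log n)n^{-4}+\sigma n^{-3/2}$ to the risk. This is negligible, since $\psi_n\ge n^{-1/3}$.
\end{proof}

\section{Lower bounds}\label{sec:low}
We now show that no estimator does better. For $\alpha\le1$ this is Theorem~3 of \citet{H1}, and we include a short argument for completeness. The new case is $\alpha>1$.

\begin{thm}\label{thm:low}
Let $\mu\le1/4$ and $R\le1/160$, and suppose that $d\ge2$ or $\alpha\le1$. Then
$$\inf_{\widetilde D}\ \sup_{f\in\cls}\mathbb E\,d_b\big(\widetilde D,\dgm(f)\big)\gtrsim\psi_n ,$$
where $\widetilde D$ ranges over all estimators.
\end{thm}

\begin{proof}
\emph{Reduction.} We test one signal against a mixture \citep[Chapter~2]{Tsy}. Suppose that the class contains $g_0,\dots,g_m$, with $m\ge n^a$ for some fixed $a>0$, such that the differences $g_k-g_0$ have disjoint supports and, for $k\ge1$,
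\begin{equation}\label{eq:red}
\sum_{x\in G}(g_k-g_0)^2(x)\le\frac{a\sigma^2}2\log n,\qquad d_b(\dgm(g_k),\dgm(g_0))\ge2\eta .
\end{equation}
Let $\mathbb P_k$ be the law of the data under $g_k$. Then
$$\chi^2\Big(\frac1m\sum_{k=1}^m\mathbb P_k,\mathbb P_0\Big)=\frac1{m^2}\sum_{j,k=1}^m\Big(e^{\sigma^{-2}\sum_G(g_j-g_0)(g_k-g_0)}-1\Big)\le\frac{n^{a/2}}m\longrightarrow0 .$$
So the two error probabilities of the test that rejects $g_0$ when $d_b(\widetilde D,\dgm(g_0))\ge\eta$ have sum at least $1-o(1)$. Hence $\mathbb P_k(d_b(\widetilde D,\dgm(g_k))\ge\eta)\ge1/3$ for some $k\ge0$, and the risk is at least $\eta/3$.

Below, $\phi$ is a smooth function on $\R^d$ or $\R^{d-1}$ with values in $[0,1]$, supported in the unit ball, with $\phi(0)=1$. A sum of disjointly supported translates of $\eps\phi(\cdot/\eps^{1/\alpha})$, $\eps\le1$, has an $\alpha$-Hölder constant bounded in terms of $\alpha$ and $\phi$. We can thus fix $L'>0$ so small that the signals below satisfy \textbf{A1}. The constant $c\in(0,1]$ is chosen last.

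\emph{Case $\alpha\le1$.} Let $\eps=c\psi_n$ and $h=\eps^{1/\alpha}$, so that $Nh\to\infty$. Choose $y_1,\dots,y_m\in\Omega$ at mutual distances greater than $2h$, with $m\ge n^a$ and $a$ independent of $c$. Take the single piece $\Omega$, $g_0=0$ and $g_k=-L'\eps\phi((\cdot-y_k)/h)$. The sum in \eqref{eq:red} is at most $Cn\eps^{2+d/\alpha}\le Cc\log n$, with $C$ independent of $c$. The minima of $g_k$ and $g_0$ differ by $L'\eps$, and so do the birth times of their infinite bars in degree $0$. Thus \eqref{eq:red} holds for small $c$, with $\eta=L'\eps/2$.

\emph{Case $\alpha>1$, $d\ge2$: the signals.} Write $x=(x',x_d)$ and set
$$\beta=\alpha\wedge\gamma,\qquad\eps=c\,\ell_n^{\kappa(\beta)}\vee\frac1{2N},\qquad h_1=\eps^{1/\alpha},\qquad h_2=A\eps^{1/\gamma},$$
where $A\ge1$ is a constant. Let $z_0\in[1/4,1/2]$ be a multiple of $1/N$, and let
$$O_0=\big([3/8,5/8]^{d-1}\times\{z_0+1/8\}\big)^{1/8}.$$
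This is a convex body with a flat bottom face at height $z_0$. Choose $y_1,\dots,y_m\in[7/16,9/16]^{d-1}$ at mutual distances greater than $2(h_1\vee h_2)$. As $d\ge2$, we can take $m\ge n^a$ with $a>0$ independent of $c$. For $k\ge1$ we lower the bottom face near $y_k$:
$$O_k=O_0\cup\big\{x:\ z_0-\eps\phi((x'-y_k)/h_2)\le x_d<z_0\big\}.$$
For $0\le k\le m$ define
$$g_k(x)=L'\big(x_d-J(x')\mathbf 1_{O_k}(x)\big),\qquad J(x')=\eps\sum_{j=1}^m\phi\big((x'-y_j)/h_1\big).$$
The two pieces are the interior of $O_k$ and $\Omega\setminus O_k$. Assumption \textbf{A2} holds because $O_k$ is closed and $J\ge0$. For a suitable $A$, Assumptions \textbf{A3} and \textbf{A4} hold by Lemma~\ref{lmm:body} in Appendix~\ref{app:claims}.

\emph{The signals are close.} The function $g_k-g_0$ is bounded by $L'\eps$ and vanishes outside
$$\{x:\ |x'-y_k|\le h_1\wedge h_2,\ z_0-\eps\le x_d<z_0\}.$$
These sets are disjoint, and each meets at most $\lfloor N\eps\rfloor$ horizontal layers of $G$. If $\eps=1/(2N)$, the sum in \eqref{eq:red} is therefore zero. Otherwise we use $h_1\wedge h_2\le A\eps^{1/\beta}$ and $N\eps^{1/\beta}\ge1/2$ to bound it by
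$$Cn\eps^{3+(d-1)/\beta}=Cn\eps^{1/\kappa(\beta)}\le Cc\log n .$$
So the first part of \eqref{eq:red} holds for small $c$.

\emph{The diagrams are far apart.} Let $\lambda\in[L'(z_0-2\eps),L'(z_0-\eps))$. Since $g_0\ge L'(z_0-\eps)$ on $O_0$, the set $\{g_0\le\lambda\}$ is the slab $\{x\in\Omega:L'x_d\le\lambda\}$, which is connected. For $k\ge1$, the set $\{g_k\le\lambda\}$ is the disjoint union of this slab and of a compact subset of $O_k$ that contains $(y_k,z_0-\eps)$.

Hence, between any two levels of this interval, the degree $0$ structure map of $g_k$ has rank at least $2$. It cannot factor through $H_0(\{g_0\le\lambda\})$, which has dimension $1$. So there is no $\Delta$-interleaving with $2\Delta<L'\eps$. By the isometry theorem, \eqref{eq:red} holds with $\eta=L'\eps/4\gtrsim\psi_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl}]
The upper bound follows from Theorem~\ref{thm:exp} and Proposition~\ref{prp:incl}(a). For the lower bound take $\gamma=2$ in the previous proof. The signals used there have a single piece or, by Lemma~\ref{lmm:body}, satisfy the hypothesis of Proposition~\ref{prp:incl}(a) with $R_0=1/10$.
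\end{proof}

Since $L'$ can be decreased, both lower bounds remain true if a bound $|f|\le M$, $M>0$, is added to the class.

\section{Discussion}\label{sec:disc}
Within our classes, the regularity of the jump set has no effect on the rate when $\alpha\le1$. When $\alpha>1$, the rate is governed by the smaller of the two exponents $\alpha$ and $\gamma$, until it meets the grid step $n^{-1/d}$. In particular, for $\gamma=1$ and $d\ge2$, smoothness beyond Lipschitz continuity brings no gain.

For fixed $d$, the estimator involves polynomially many convex programs in $d+1$ variables, and image persistence computations \citep{CEHM} for pairs of \v Cech filtrations on at most $n$ points. Its constants are far too large for direct use, and we report no experiments. It requires $\sigma$, which the histogram of \citet{H1} does not, and Theorem~\ref{thm:prob} is a bound at one confidence level rather than a sub-Gaussian tail bound. Outside the reach setting it also requires $\mu$.

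We leave three questions open: adaptation to $\mu$, the rate for jump sets smoother than $C^{1,1}$, and the exact rate for $d=1$ and $\alpha>1$, where we prove only the upper bound $\ell_n^{1/3}$.

\appendix
\section{Proofs for $q$-tameness}\label{app:tame}
\begin{prp}
For $f\in\cls$ and $k\ge0$, the module $(H_k(\F_\lambda))_\lambda$ is $q$-tame. So are the modules defining $D(S,g,\rho)$.
\end{prp}

\begin{proof}
Let $\lambda<\lambda'$ with $\F_\lambda\ne\emptyset$, and take $0<u\le R/K$ with $d\,\omega(Ku)\le\lambda'-\lambda$. There is a finite cubical complex $Y$ with $\F_\lambda\subset Y\subset\F_\lambda^u$. The map $p_\lambda$ of Lemma~\ref{lmm:retr} fixes $\F_\lambda$ and sends $Y$ into $\F_{\lambda'}$. So $H_k(\F_\lambda)\to H_k(\F_{\lambda'})$ factors through the finite-dimensional space $H_k(Y)$. For the second claim, a finite union of closed balls has finite-dimensional homology by the nerve theorem.
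\end{proof}

\section{Proofs of technical lemmas}\label{app:lem}
\subsection{Proof of Lemma \ref{lmm:retr}}
We start with the local filling property.

\begin{lmm}\label{lmm:fill}
Let $x_0\in\R^d$, $\lambda\in\R$ and $0<2u\le R$, and let $Y$ be a simplex of dimension at least $1$. Every continuous map from the boundary of $Y$ to $\F_\lambda\cap B(x_0,u)$ extends to a continuous map from $Y$ to $\F_{\lambda+\omega(4u/\mu)}\cap B(x_0,3u/\mu)$.
\end{lmm}

\begin{proof}
Let $I$ be the set of $i$ for which some $x_i\in\ol{M_i}\cap B(x_0,u)$ satisfies $f_i(x_i)\le\lambda$. By \textbf{A2}, the given map takes values in $U_I$. Extend it to $Y$ by coning to a point of its image. This extension takes values in the convex set $\Omega\cap B(x_0,u)$, hence within $2u$ of $U_I$. Compose it with $\pi_I$, which fixes $U_I$.

A point $y$ in the image of the resulting map satisfies $|y-x_0|\le u+2u/\mu\le3u/\mu$, and lies in $\ol{M_i}$ for some $i\in I$. Then $|y-x_i|\le4u/\mu$, so $f(y)\le f_i(y)\le\lambda+\omega(4u/\mu)$.
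\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm:retr}]
By \textbf{A2}, the set $\F_\lambda=\bigcup_i\{x\in\ol{M_i}:f_i(x)\le\lambda\}$ is compact. Write $h(x)=\dist(x,\F_\lambda)$. Subdividing a Whitney decomposition \citep[Chapter~VI]{Ste} gives a locally finite triangulation of $\R^d\setminus\F_\lambda$ in which each simplex $Y$ has diameter at most $h_Y=\min_Yh$. Thus $h_Y\le h\le2h_Y$ on $Y$. Keep the simplices that meet $\F_\lambda^{R/K}$, together with their faces. On this subcomplex $h\le2R/K$.

Let $K_k=(12/\mu)^k$. By induction on $k\le d$, we define a continuous map $p$ from the $k$-skeleton to $\Omega$ such that
\begin{equation}\label{eq:ind}
|p(x)-x|\le K_kh(x),\qquad f(p(x))\le\lambda+k\,\omega(K_kh(x)).
\end{equation}
For $k=0$, send each vertex to a nearest point of $\F_\lambda$. Now let $Y$ be a $k$-simplex with $k\ge1$, let $x_0\in Y$, and put $u=3K_{k-1}h_Y$. Then
$$2u\le12K_{d-1}R/K\le R,\qquad4u/\mu=K_kh_Y .$$
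By induction, $p$ sends the boundary of $Y$ into $B(x_0,u)$, and $f\circ p\le\lambda+(k-1)\omega(K_kh_Y)$ there. Lemma~\ref{lmm:fill} extends $p$ to $Y$, with $f\circ p\le\lambda+k\,\omega(K_kh_Y)$ and $|p(x)-x|\le3u/\mu+h_Y\le K_kh_Y$. This proves \eqref{eq:ind}.

The map $p$ is continuous by local finiteness. By the first inequality in \eqref{eq:ind}, it extends continuously by the identity on $\F_\lambda$.
\end{proof}

\subsection{Proof of Lemma \ref{lmm:cloud}}
\begin{proof}
Put
$$\omega_*=\omega(2K^3\rho),\qquad\eta=\max_S|g-f|+\omega_*,\qquad\Delta=\eta+2d\omega_* .$$
Let $x\in\F_\lambda$. Choose $i$ with $x\in\ol{M_i}$ and $f_i(x)=f(x)$, and then $c\in S\cap M_i$ within $\rho$ of $x$. We get $g(c)\le\lambda+\eta$. Conversely, $g(c)\le\lambda$ implies $f(c)\le\lambda+\eta$. Hence
$$\F_\lambda\subset\cA_{\lambda+\eta},\qquad\cA_\lambda\subset\F_{\lambda+\eta}^\rho,\qquad\cB_\lambda\subset\F_{\lambda+\eta}^{2K\rho}.$$
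Let $q_\lambda$ be the restriction of $p_{\lambda+\eta}$ to $\cB_\lambda$ (the empty map if $\cB_\lambda=\emptyset$). By Lemma~\ref{lmm:retr}, it takes values in $\F_{\lambda+\eta+d\omega_*}$. It moves points by at most $2K^2\rho$, and points of $\cA_\lambda$ by at most $K\rho$.

Fix a degree $k$, and let $V_\lambda=H_k(\F_\lambda)$ and $W_\lambda=\operatorname{Im}[H_k(\cA_\lambda)\to H_k(\cB_\lambda)]$. Let $\Phi_\lambda:W_\lambda\to V_{\lambda+\Delta}$ be induced by $q_\lambda$. Let $\Psi_\lambda:V_\lambda\to W_{\lambda+\Delta}$ be induced by $\F_\lambda\subset\cA_{\lambda+\Delta}\subset\cB_{\lambda+\Delta}$. We check that these maps form an interleaving.
\begin{itemize}
\item The maps $\Psi_\lambda$ come from inclusions, so they commute with the structure maps.
\item Let $\lambda\le\lambda'$, $\lambda''=\lambda'+\eta+d\omega_*$ and $x\in\cB_\lambda$. The points $q_\lambda(x)$ and $q_{\lambda'}(x)$ lie in $\F_{\lambda''}$ and are at most $4K^2\rho$ apart. The segment joining them thus stays within $2K^2\rho\le R/K$ of $\F_{\lambda''}$. So
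$$(x,t)\mapsto p_{\lambda''}\big((1-t)q_\lambda(x)+tq_{\lambda'}(x)\big)$$
is a homotopy from $q_\lambda$ to $q_{\lambda'}|_{\cB_\lambda}$ inside $\F_{\lambda''+d\omega_*}=\F_{\lambda'+\Delta}$. Hence the maps $\Phi_\lambda$ commute with the structure maps.
\item The map $q_{\lambda+\Delta}$ fixes $\F_\lambda$. So $\Phi_{\lambda+\Delta}\Psi_\lambda$ is the structure map $V_\lambda\to V_{\lambda+2\Delta}$.
\item For $x\in\cA_\lambda$, the segment $[x,q_\lambda(x)]$ lies in $\cA_\lambda^{K\rho}=\cB_\lambda$. So $q_\lambda|_{\cA_\lambda}$ is homotopic to the inclusion inside $\cB_{\lambda+2\Delta}$. Every class of $W_\lambda$ comes from $\cA_\lambda$, so $\Psi_{\lambda+\Delta}\Phi_\lambda$ is the structure map $W_\lambda\to W_{\lambda+2\Delta}$.
\end{itemize}
The isometry theorem now bounds the bottleneck distance by $\Delta$ in every degree.
\end{proof}

\subsection{Proof of Lemma \ref{lmm:noise}}
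Here and in the next two proofs, we use that every shape $P$ is convex and symmetric, with $B(0,r)\subset P\subset B(0,w)$.

\begin{proof}
A shape contains a box with half-sides $r/\sqrt d,w/\sqrt d,\dots,w/\sqrt d$. Let $Q=z+\theta P$ be a probe. The cells $x-[0,1/N]^d$, $x\in G$, cover $\Omega$. If such a cell meets $z+\frac\theta2P$, then $x\in Q$, because $\delta\le\theta r/2$. By \eqref{eq:cal},
$$\#(Q\cap G)\ge n\operatorname{vol}\big(\tfrac\theta2P\big)\ge n(\theta/\sqrt d)^drw^{d-1}\ge(\theta/\sqrt d)^d\eps^{-2}\log n .$$
Over all levels there are at most $2n(3^dn+1)\log n\le n^3$ probes. Let $\cE$ be the event that all the standard Gaussian variables $\xi(x)$ and $\#(Q\cap G)^{1/2}\av_Q\xi$ are at most $4\sqrt{\log n}$ in absolute value. Its complement has probability at most $2(n^3+n)n^{-8}\le n^{-4}$. On $\cE$ we have $\sigma|\av_Q\xi|\le4\sigma(\sqrt d/\theta)^{d/2}\eps=(\tau-1)\eps$.
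\end{proof}

\subsection{Proof of Lemma \ref{lmm:sound}}
\begin{proof}
Let $(c,P)$ be the window that defines $\wh T_c$. We first show that there is a point $y$ with
\begin{equation}\label{eq:fat}
y+5\theta P\subset(c+P)\cap M_i .
\end{equation}
Note that $5\theta=\mu^2/(4\sqrt d)$. We apply \textbf{A4} at $c$ with $s=w/2$.

In case (i), $(c+P)\cap\Omega\subset M_i$. If $c+P\subset\Omega$, take $y=c$. Otherwise $P=B(0,w)$. Then $(c+P)\cap\Omega$ contains a cube of side $w/\sqrt d$ with a vertex at $c$, and we take for $y$ its center.

In case (ii), let $v_*$ maximize $\langle\cdot,\nu\rangle$ over $P$, and let $H=\langle v_*,\nu\rangle\le w$. Put
$$t=\frac{\mu H}4\vee t_0(s)\ \in[t_0(s),s],\qquad y=c+t\nu+\frac\mu4(v_*-H\nu).$$
Let $v\in\frac{\mu^2}4P$. The vector $v_*-H\nu$ is orthogonal to $\nu$ and has norm at most $w$. So $y+v-c-t\nu$ has norm at most $\mu w/2=\mu s$, and its component along $\nu$ is at most $\mu^2H/4\le\mu t$ in absolute value. By \textbf{A4}, $y+v\in M_i$. Moreover, validity gives $0\le t-\mu H/4\le t_0(w/2)\le r/2$, so
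$$y+v-c=\frac\mu4v_*+\Big(t-\frac{\mu H}4\Big)\nu+v\ \in\ \tfrac14P+\tfrac12P+\tfrac14P=P .$$
This proves \eqref{eq:fat}.

Let $Z=\wh T_c-T_{i,c}$, an affine function. By \eqref{eq:test}, Lemma~\ref{lmm:noise} and \eqref{eq:taylor}, every probe $Q$ of the window that is contained in $M_i$ satisfies
$$|\av_QZ|\le\tau\eps+(\tau-1)\eps+Lw^b\le2\tau\eps .$$
Let $m$ be the maximum of $\langle\nabla Z,\cdot\rangle$ over $\theta P$, attained at $v$. Choose $z_\pm\in G$ within $\delta\le\theta r$ of $y\pm3v$. The sets $Q_\pm=z_\pm+\theta P$ lie in $y\pm3v+2\theta P$. By \eqref{eq:fat}, they are probes contained in $M_i$.

We have $Z\ge Z(y)+m$ on $Q_+$ and $Z\le Z(y)-m$ on $Q_-$, so $m\le2\tau\eps$. Hence $|\langle\nabla Z,\cdot\rangle|\le2\tau\eps/\theta$ on $P$. Since $B(0,r)\subset P$, this gives $r|\nabla Z|\le2\tau\eps/\theta\le C_1\eps$. Since $Q_+\subset c+P$, it also gives $|Z(c)|\le2\tau\eps+2\tau\eps/\theta\le C_1\eps$.
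\end{proof}

\subsection{Proof of Lemma \ref{lmm:dense}}
\begin{proof}
A window with $(c+P)\cap\Omega\subset M_i$ is accepted, because $T_{i,c}$ satisfies \eqref{eq:test} by Lemma~\ref{lmm:noise}, \eqref{eq:taylor} and $Lw^b\le\eps$. Given $x\in\ol{M_i}$, it is thus enough to find such a window with $|c-x|\le\rho$. We apply \textbf{A4} at $x$ with $s=3w/\mu$.

In case (i), take $c\in G$ within $\delta$ of $x$, and $P=B(0,w)$.

In case (ii), let $t=t_0(s)\vee(3r/\mu)$, which belongs to $[t_0(s),s]$. Since $t_0(s)=(3/\mu)^\gamma t_0(w)$, validity gives $t\le9r/\mu^2$. The point $x+t\nu$ lies in $\Omega$, so some $c\in G$ is within $\delta$ of it. Then $|c-x|\le t+\delta\le\rho$. Take $e\in\mathcal V$ with $|e-\nu|\le\delta$, and $P=P(e;r,w)$.

For $v\in P$, the vector $c+v-x-t\nu$ has norm at most $\delta+w\le\mu s$. Its component along $\nu$ is at most $\delta+r+\delta w\le3r\le\mu t$ in absolute value. Hence $c+P\subset M_i\subset\Omega$.
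\end{proof}

\subsection{Proof of Lemma \ref{lmm:crude}}
\begin{proof}
Apply \textbf{A4} at $x\in\ol{M_i}$ with $s=\delta/\mu$. In case (i), a grid point nearest to $x$ lies in $M_i$. In case (ii), the ball $B(x+s\nu,\delta)$ lies in $M_i$ and contains a grid point. So $\ol{M_i}\subset(G\cap M_i)^{2\delta/\mu}$. For large $n$, Lemma~\ref{lmm:cloud} applies with $S=G$ and $g=X$, and its second term is at most $(2d+1)L(4K^3\delta/\mu)^{\alpha\wedge1}\le1$.
\end{proof}

\section{Details of the geometric claims}\label{app:claims}
\subsection{Proof of Proposition \ref{prp:incl}}
\begin{proof}[Proof of (a)]
The hypersurface $\Sigma$ is compact, and each $M_i$ is a union of connected components of $\Omega\setminus\Sigma$. We use Theorem~4.8(12) of \citet{Fed}: if $\nu$ is a unit normal to $\Sigma$ at $y$ and $0\le u<R_0$, then $y$ is the unique nearest point of $\Sigma$ to $y+u\nu$.

Let $x\in\Omega\setminus U_I$ with $\dist(x,U_I)\le R_0/5$, and let $y$ be a nearest point of $U_I$. Then $y\in\Sigma$. One of the two sides of $\Sigma$ near $y$ lies in $U_I$, so $U_I$ contains a neighborhood of $y$ in $\Sigma$. Hence $x-y$ is normal to $\Sigma$, and $y$ is the unique nearest point of $\Sigma$ to $x$. The nearest point map onto the compact set $U_I$ is therefore single-valued on $U_I^{R_0/5}\cap\Omega$, and so it is continuous there. This proves \textbf{A3}.

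Let $x\in\ol{M_i}$ and $s\le R=R_0/5$. If $\dist(x,\Sigma)>2s$, case (i) of \textbf{A4} holds. Otherwise $x=y+u\nu$, where $y\in\Sigma$, $0\le u\le2s$, and $\nu$ is a unit normal at $y$ pointing into $M_i$. The open ball $\{y+z:|z|^2<R_0\langle z,\nu\rangle\}$ has radius $R_0/2$, lies in $\Omega$ and misses $\Sigma$. So it lies in $M_i$.

Let $t\in[s^2/R,s]$, $v\in\frac12P(\nu;t,s)$ and $z=(u+t)\nu+v$. Then $H=\langle z,\nu\rangle$ belongs to $[t/2,4s]$, and
$$|z|^2\le H^2+s^2/4\le4RH+Rt/4\le\tfrac92RH<R_0H .$$
So $x+t\nu+v=y+z\in M_i$, which is case (ii).
\end{proof}

\begin{proof}[Proof of (b)]
We use the usual flow of the distance function; compare Theorem~12 of \citet{Kim}. Let $Z$ be compact and $h=\dist(\cdot,Z)$. That $Z$ has $\mu_0$-reach at least $R_0$ means the following. At each $x\in\mathcal O=\{0<h<R_0\}$, the convex hull of the vectors $(x-y)/|x-y|$, with $y$ a nearest point of $Z$, is at distance at least $\mu_0$ from the origin.

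Some unit vector then has scalar product at least $\mu_0$ with all these vectors. By compactness, it has scalar product at least $\mu_0/2$ with the corresponding vectors at all points near $x$. A partition of unity gives a smooth vector field on $\mathcal O$, of norm at most $1$, that has this last property everywhere. Along its flow, $h$ increases at rate at least $\mu_0/2$.

The backward trajectory from $x\in\mathcal O$ thus converges to a point $\pi(x)\in Z$ in time at most $2h(x)/\mu_0$, and $|\pi(x)-x|\le2h(x)/\mu_0$. The map $\pi$ is continuous. Indeed, the flow up to any time before the arrival time depends continuously on $x$, and the remaining displacement is at most $2/\mu_0$ times the current value of $h$.

For \textbf{A3}, take $Z=\bigcup_{i\in I}\partial M_i$. Since $\partial U_I\subset Z\subset U_I$, we have $h=\dist(\cdot,U_I)$ outside $U_I$. Let $\pi_I$ be $\pi$ outside $U_I$ and the identity on $U_I$. The displacement bound makes $\pi_I$ continuous.

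For \textbf{A4}, take $Z=\partial M_i$, $x\in\ol{M_i}$ and $s\le R_0/4$. If some interior point of $M_i$ in $B(x,s)$ has $h>3s$, case (i) holds. Otherwise, follow the flow forward from an interior point of $M_i$ in $B(x,s/2)$. The trajectory stays in the interior of $M_i$, and $h\le3s<R_0$ as long as it is in $B(x,s)$. Since $h$ grows linearly, it reaches a point $x+s\nu$ with $|\nu|=1$, after a time at least $s/2$. There $h>\mu_0s/4$, so $B(x+s\nu,\mu_0s/4)\subset M_i$. This is case (ii) for $\gamma=1$.
\end{proof}

\subsection{The bodies used in the lower bound}
\begin{lmm}\label{lmm:body}
There is a constant $A$, depending only on $d$ and $\phi$, such that for large $n$ the two pieces defined by each $O_k$ satisfy \textbf{A3} and \textbf{A4} with parameters $(\gamma,1/4,1/160)$. If $\gamma=2$, they also satisfy the hypothesis of Proposition~\ref{prp:incl}(a) with $R_0=1/10$.
\end{lmm}

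\begin{proof}
The set $O_0$ is the $1/8$-neighborhood of a compact convex set, so its boundary is a $C^{1,1}$ hypersurface of reach at least $1/8$. It is at distance at least $1/4$ from $\partial\Omega$. By Proposition~\ref{prp:incl}(a), its two pieces satisfy \textbf{A3} and \textbf{A4} with parameters $(2,1/2,1/40)$. This settles $k=0$.

Let $k\ge1$. Fix a smooth $\phi_1:\R\to[0,1]$, supported in $[-1/8,1/8]$ and equal to $1$ on $[-1/16,1/16]$. Let
$$\Gamma(x)=\big(x',\ x_d+\eps\,\phi((x'-y_k)/h_2)\,\phi_1(x_d-z_0)\big).$$
For large $n$ we have $\eps,h_2\le1/16$. Then $\|D\Gamma-\mathrm{Id}\|\le C\eps/h_2$ and $\|D^2\Gamma\|\le C\eps/h_2^2$, while $\eps/h_2\le\eps/h_2^\gamma\le1/A$. So for $A$ large enough, with $\zeta=1/100$,
$$\|D\Gamma(x)-\mathrm{Id}\|\le\zeta,\qquad\|D\Gamma(x)-D\Gamma(y)\|\le\zeta|x-y|^{\gamma-1}.$$
Thus $\Gamma$ is a diffeomorphism of $\R^d$. It preserves $\Omega$ and is increasing on vertical lines, and $O_k=\Gamma^{-1}(O_0)$.

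If $\pi_I$ is a map given by \textbf{A3} for $O_0$, then $\Gamma^{-1}\circ\pi_I\circ\Gamma$ gives \textbf{A3} for $O_k$, because $2(1+\zeta)/(1-\zeta)\le4$.

For \textbf{A4}, let $M$ be a piece for $O_k$, $x\in\ol M$ and $s\le R=1/160$. Apply \textbf{A4} to $\Gamma(M)$ at $\Gamma(x)$, with scale $2s$. Case (i) gives $B(x,2s)\cap\Omega\subset M$. In case (ii), let $\nu_0$ be the unit vector obtained, and write $D\Gamma(x)^\top\nu_0=a\nu$ with $a>0$ and $|\nu|=1$. Then $|a-1|\le\zeta$ and $|\nu-\nu_0|\le2\zeta$.

Let $t\in[t_0(s),s]$. Then $t\ge s^\gamma$ and $t\ge s^2/R=40(2s)^2$, so this value of $t$ is allowed for $\Gamma(M)$. Let $z=t\nu+v$ with $v\in\frac14P(\nu;t,s)$, and put $v_0=\Gamma(x+z)-\Gamma(x)-t\nu_0$. Since $|z|\le5s/4$,
\begin{align*}
|v_0|&\le\zeta|z|+|v|+t|\nu-\nu_0|\le s,\\
|\langle v_0,\nu_0\rangle|&\le|a\langle z,\nu\rangle-t|+\zeta|z|^\gamma\le\tfrac14t+\tfrac54\zeta t+2\zeta t\le\tfrac12t .
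\end{align*}
So $v_0\in\frac12P(\nu_0;t,2s)$. Hence $\Gamma(x+z)\in\Gamma(M)$, that is, $x+z\in M$.

Finally, let $\gamma=2$. Then $\partial O_k=\Gamma^{-1}(\partial O_0)$ is a $C^{1,1}$ hypersurface at distance at least $1/8$ from $\partial\Omega$. We use Theorem~4.19 of \citet{Fed}: if a diffeomorphism of $\R^d$, its inverse and its differential are Lipschitz with constants $L_1$, $L_2$ and $L_3$, it maps a set of reach greater than $u$ to a set of reach at least $(L_1/u+L_3)^{-1}L_2^{-2}$. We apply it to $\Gamma^{-1}$, with $u=1/9$, $L_1=(1-\zeta)^{-1}$, $L_2=1+\zeta$ and $L_3=\zeta(1-\zeta)^{-3}$. This gives a reach of at least $1/10$.
\end{proof}

\end{document}
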